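\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}

\title[Abelian varieties of half dimension]{Abelian varieties of half dimension in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complex abelian varieties of dimension $g$ in products of projective spaces of total dimension $2g$, for all $g$ and any number of factors. They exist if and only if every factor has dimension at most 4. We also construct indecomposable examples in every dimension from the elliptic curve with $j=0$.
\end{abstract}

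\maketitle

\section{Introduction}

Embeddings of abelian varieties with small codimension are a classical subject in projective geometry. An abelian variety of dimension $g$ does not fit in a projective space of dimension less than $2g$, and Van de Ven \cite{V} proved that it can lie in $\PP^{2g}$ only if $g\leq2$. The two remaining cases are the plane cubics and the surfaces of degree 10 in $\PP^4$ studied by Horrocks-Mumford \cite{HM}.

It is natural to ask what happens if $\PP^{2g}$ is replaced by a product of projective spaces of total dimension $2g$. Hulek \cite{Hu} took up this problem for surfaces and proved that an abelian surface in $\PP^2\times\PP^2$ is a product of two cubics. Lange \cite{L} constructed abelian surfaces in $\PP^1\times\PP^3$. Birkenhake \cite{B} studied threefolds in products with two factors, and Bauer-Szemberg \cite{BSz} proved that an abelian threefold in $(\PP^2)^3$ is a product of three cubics. Analogous questions were studied by Sankaran \cite{S} for toric fourfolds and by Fuentes Garc\'ia \cite{FG} for quadrics. To our knowledge, the problem for products of projective spaces has remained open beyond such low-dimensional cases, even for $(\PP^2)^g$. Our goal is to solve it in general.

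The usual tool is the self-intersection formula, which gives one quadratic equation for the multidegrees of the abelian variety. The number of multidegrees can grow exponentially with $g$, so one equation says little. Our first step is to refine it. The maps to the factors can be translated independently, and a general translate is again an embedding. We use the self-intersection formula in the Chow group of this family and pair it with a holomorphic form on the parameter space, following an idea of Mumford \cite{M} and Bloch-Srinivas \cite{BSr}. The outcome is a bilinear identity with two free parameters for each factor (Proposition~\ref{prop_bilinear}). It implies that every nonzero multidegree is an explicit product of binomial coefficients.

The second step is to solve this identity for one factor at a time. This gives a closed formula for the degree of each projection, and shows that its image is a curve or a surface. The third step compares the multidegrees attached to two opposite orderings of the factors. It determines how these curves and surfaces are joined.

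The answer is Theorem~\ref{Main_Thm}. All factors have dimension at most 4. A factor $\PP^2$ or $\PP^4$ splits off, and carries a cubic or a surface of degree 10. In particular, the theorems of Hulek and Bauer-Szemberg hold for $(\PP^2)^g$ for every $g$. The factors $\PP^1$ and $\PP^3$ behave differently. Each of them comes with an elliptic curve, and two of them can be joined by a fiber product over any elliptic curve. Four or more can be joined exactly when the curve has $j=0$. The ways of doing so are given by self-dual unimodular matrices over the Eisenstein integers, and there are finitely many in each size. So, in contrast to Van de Ven's theorem, there are indecomposable examples in every dimension.

The paper is organized as follows. In section 2, we derive the bilinear identity. In section 3, we construct the examples. In section 4, we prove that there are no others and mention some remaining questions. We work over $\bb{C}$ throughout.

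\section{Intersection numbers of abelian varieties of half dimension}

In this section, we collect the numerical constraints on an abelian variety in a product of projective spaces. We refer to \cite{BL} for abelian varieties and to \cite{F} for intersection theory.

\subsection{Projections}

Let $I=\{1,\ldots,m\}$ and $X=\prod_{j\in I}\PP^{n_j}$ with $n_j\geq1$. Let $A$ be an abelian variety of dimension $g\geq1$ and $\varphi=(\varphi_j):A\rightarrow X$ be a closed embedding. The Stein factorization of $\varphi_j$ has the form
\begin{align*}
A\xrightarrow{\pi_j}B_j=A/K_j\xrightarrow{\psi_j}\PP^{n_j},
\end{align*}
where $K_j$ is an abelian subvariety and $\psi_j$ is finite. We set $r_j\coloneqq\dim B_j\leq n_j$. The line bundle $L_j\coloneqq\psi_j^{\ast}\mathcal{O}(1)$ is ample.

For $J\subset I$, let $K_J$ be the identity component of $\bigcap_{j\in J}K_j$, with $K_{\emptyset}=A$. We write $\rho(J)\coloneqq g-\dim K_J$, $n(J)\coloneqq\sum_{j\in J}n_j$, and $J^c\coloneqq I\setminus J$. We also set
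\begin{align*}
C_j\coloneqq K_{I\setminus\{j\}},\qquad k_j\coloneqq\dim C_j.
\end{align*}
Every coset of $C_j$ is contracted by $\varphi_l$ for $l\neq j$, and hence is embedded by $\varphi_j$. In particular, $\pi_j$ is injective on $C_j$ and $k_j\leq r_j$.

We identify the complex cohomology of an abelian variety with the exterior algebra of its translation invariant forms. For two tuples $\alpha=(\alpha_{\nu})$ and $\alpha'=(\alpha'_{\nu})$ of holomorphic 1-forms, we write
\begin{align*}
H(\alpha,\alpha')\coloneqq\frac{\sqrt{-1}}{2}\sum_{\nu}\alpha_{\nu}\wedge\overline{\alpha'_{\nu}}.
\end{align*}
We choose a basis $dz_j=(dz_{j,1},\ldots,dz_{j,r_j})$ of holomorphic 1-forms on $B_j$ such that $c_1(L_j)=H(dz_j,dz_j)$, and set $x_j\coloneqq\pi_j^{\ast}c_1(L_j)$. For $a\in\bb{Z}_{\geq0}^m$, we write
\begin{align*}
x^a\coloneqq\prod_jx_j^{a_j},\qquad\beta(a)\coloneqq\prod_j\binom{n_j+1}{a_j},
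\end{align*}
so that $c(\varphi^{\ast}T_X)=\sum_a\beta(a)x^a$. The \emph{multidegrees} of $A$ are the numbers $d(a)\coloneqq\int_Ax^a$ for $|a|=g$. We set $d(a)=0$ for all other $a\in\bb{Z}^m$.

\subsection{Complementary sets of factors}

\begin{lem}\label{lem_rank}
We have $\dim X\geq2g$. If $\dim X=2g$, then for any $J\subset I$, we have
\begin{align}\label{eq_rank}
\rho(J)-\rho(J^c)=n(J)-g.
\end{align}
\end{lem}

\begin{proof}
Let $T_J\coloneqq\bigoplus_{j\in J}\varphi_j^{\ast}T_{\PP^{n_j}}$. The differential of $\varphi_l$ kills $\Lie K_{J^c}$ for $l\notin J$. Since $\varphi$ is an immersion, $T_J$ has a trivial subbundle of rank $g-\rho(J^c)$. Hence $c_p(T_J)=0$ for $p>n(J)-g+\rho(J^c)$.

On the other hand, $c_{\rho(J)}(T_J)$ is the sum of $\beta(a)x^a$ over the $a$ supported in $J$ with $|a|=\rho(J)$. Each $x^a$ is a nonnegative combination of products of forms $\sqrt{-1}\alpha\wedge\bar{\alpha}$. At least one of them is nonzero, because the 1-forms $\pi_j^{\ast}dz_{j,\nu}$ with $j\in J$ span a space of dimension $\rho(J)$. If $x^a\neq0$, then $a_j\leq r_j\leq n_j$ and so $\beta(a)>0$. Therefore $c_{\rho(J)}(T_J)\neq0$, and we obtain
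\begin{align*}
\rho(J)-\rho(J^c)\leq n(J)-g.
\end{align*}
The sum of these inequalities for $J$ and $J^c$ is $0\leq\dim X-2g$. Both statements follow.
\end{proof}

In the rest of this section, we assume $\dim X=2g$. By (\ref{eq_rank}) for $J=\{j\}$, we have
\begin{align}\label{eq_nrk}
n_j=r_j+k_j.
\end{align}
The image $\varphi_j(A)$ spans $\PP^{n_j}$, since otherwise $A$ would lie in a product of dimension $2g-1$. Hence $r_j\geq1$, and the Riemann-Roch theorem gives
\begin{align}\label{eq_RR}
(L_j^{r_j})=r_j!\,h^0(L_j)\geq r_j!\,(n_j+1).
\end{align}

\begin{lem}\label{lem_order}
Fix a total order on $I$, and write $K_{<j}$ and $K_{\leq j}$ for the subvarieties $K_J$ attached to its initial segments. Let $Y_j\coloneqq\pi_j(K_{<j})$ and $a_j\coloneqq\dim Y_j$, and let $u_j$ be the number of components of $K_{<j}\cap K_j$. Then we have $|a|=g$ and
\begin{align*}
d(a)=\prod_ju_j\,(L_j^{a_j}\cdot Y_j)>0.
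\end{align*}
The vector attached to the opposite order is $\mathbf{n}-a$, where $\mathbf{n}\coloneqq(n_1,\ldots,n_m)$.
\end{lem}

\begin{proof}
The map $K_{<j}/K_{\leq j}\rightarrow Y_j$ is an isogeny of degree $u_j$. Hence we have
\begin{align*}
x_j^{a_j}\cap[K_{<j}]=u_j\,(L_j^{a_j}\cdot Y_j)\,[K_{\leq j}],
\end{align*}
and the first statement follows by induction. For the second one, take the difference of the equations (\ref{eq_rank}) for $J=\{l\mid l\leq j\}$ and $J=\{l\mid l<j\}$.
\end{proof}

\subsection{A bilinear identity}

Let $\xi_j$ and $\eta_j$ be the pullbacks of the tuple $\pi_j^{\ast}dz_j$ to $A\times A$ by the first and the second projection. We set $P_n(x,y)\coloneqq\sum_{p=0}^nx^py^{n-p}$. This polynomial expresses the diagonal of $\PP^n\times\PP^n$ in terms of the two hyperplane classes.

\begin{prop}\label{prop_bilinear}
For any $s_j,t_j\in\bb{C}$, set $\tau_j\coloneqq s_j\xi_j+t_j\eta_j$. Then we have
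\begin{multline}\label{eq_bilinear}
\int_{A\times A}\prod_jP_{n_j}\bigl(H(\xi_j+\tau_j,\xi_j),H(\eta_j+\tau_j,\eta_j)\bigr)\\
=\sum_a\beta(a)d(a)\prod_j(1+s_j+t_j)^{a_j}.
\end{multline}
\end{prop}

For $s_j=t_j=0$, this is the usual self-intersection formula.

\begin{proof}
Let $B\coloneqq\prod_jB_j$. We define $\Phi:B\times A\rightarrow X$ and $\Psi:B\times A\times A\rightarrow X\times X$ by
\begin{align*}
\Phi(b,x)\coloneqq\bigl(\psi_j(\pi_j(x)+b_j)\bigr)_j,\qquad\Psi(b,x,y)\coloneqq(\Phi(b,x),\Phi(b,y)).
\end{align*}
Being a closed embedding is an open condition in proper families. So there is a Zariski open neighborhood $U$ of $0\in B$ such that $(\mathrm{pr}_U,\Phi):U\times A\rightarrow U\times X$ is a closed embedding. Over $U$, we then have $\Psi^{-1}(\Delta_X)=U\times\Delta_A$ as schemes. The excess normal bundle is the quotient of $\Phi^{\ast}T_X$ by a trivial bundle of rank $g$. Let $\iota:B\times A\rightarrow B\times A\times A$ be the diagonal map. By the excess intersection formula \cite[Theorem~6.3]{F}, the class
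\begin{align*}
\Gamma\coloneqq\Psi^{\ast}[\Delta_X]-\iota_{\ast}c_g(\Phi^{\ast}T_X)\in\mathrm{CH}^{2g}(B\times A\times A)
\end{align*}
vanishes over $U$. Hence it is represented by a cycle in $(B\setminus U)\times A\times A$.

Let $\gamma_j$ be the pullback of $dz_j$ from the factor $B$, and set $\omega\coloneqq\bigwedge_{j,\nu}\gamma_{j,\nu}$. This is the pullback of a holomorphic form of top degree on $B$. So $\bar{\omega}$ restricts to zero on the smooth locus of any subvariety which does not dominate $B$. By Poincar\'e duality, the cohomology class of $\Gamma$ satisfies $[\Gamma]\wedge\bar{\omega}=0$. Since $H^{\ast}(B\times A\times A,\bb{C})$ is an exterior algebra, this means that $[\Gamma]$ lies in the ideal generated by the $\overline{\gamma_{j,\nu}}$.

Consider the algebra homomorphism
\begin{align*}
H^{\ast}(B\times A\times A,\bb{C})\rightarrow H^{\ast}(A\times A,\bb{C}),\qquad\gamma_{j,\nu}\mapsto\tau_{j,\nu},\quad\overline{\gamma_{j,\nu}}\mapsto0,
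\end{align*}
which is the identity on $H^{\ast}(A\times A,\bb{C})$. It kills $[\Gamma]$. We apply it to the expression
\begin{align*}
[\Gamma]&=\prod_jP_{n_j}\bigl(H(\xi_j+\gamma_j,\xi_j+\gamma_j),H(\eta_j+\gamma_j,\eta_j+\gamma_j)\bigr)\\
&\quad-[\Delta_A]\wedge\sum_{|a|=g}\beta(a)\prod_jH(\xi_j+\gamma_j,\xi_j+\gamma_j)^{a_j}
\end{align*}
and integrate over $A\times A$. Since $H(\xi_j+\tau_j,\xi_j)$ restricts to $(1+s_j+t_j)x_j$ on $\Delta_A$, we obtain (\ref{eq_bilinear}).
\end{proof}

\begin{cor}\label{cor_multidegree}
If $d(a)\neq0$, then we have
\begin{align*}
d(\mathbf{n}-a)=\beta(a),\qquad d(a)=\beta(\mathbf{n}-a).
\end{align*}
\end{cor}

\begin{proof}
Take $t_j=0$ in (\ref{eq_bilinear}). The arguments of $P_{n_j}$ become $(1+s_j)H(\xi_j,\xi_j)$ and $H(\eta_j,\eta_j)+s_jH(\xi_j,\eta_j)$. A monomial containing some $H(\xi_j,\eta_j)$ has more antiholomorphic than holomorphic factors from the second copy of $A$, so its integral is zero. We obtain
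\begin{align*}
\sum_ad(a)d(\mathbf{n}-a)\prod_j(1+s_j)^{a_j}=\sum_a\beta(a)d(a)\prod_j(1+s_j)^{a_j}.
\end{align*}
If $d(a)\neq0$, comparing coefficients gives $d(\mathbf{n}-a)=\beta(a)>0$. The second equality follows by applying this to $\mathbf{n}-a$.
\end{proof}

\section{Examples in products of $\PP^1$ and $\PP^3$}

In this section, we construct abelian varieties of half dimension from two kinds of data. Each factor of $X$ carries a block lying over an elliptic curve. The blocks are joined along an abelian subvariety of the product of these curves.

\subsection{Blocks}

\begin{dfn}
A \emph{preblock} over an elliptic curve $E$ is a triple $(B,q,\psi)$ of one of the following types.
\begin{enumerate}
\item $B=E$, $q$ is the identity, and $\psi:E\rightarrow\PP^1$ has degree 2.
\item $B$ is an abelian surface, $q:B\rightarrow E$ is the quotient by an elliptic curve $C$, and $\psi:B\rightarrow\PP^3$ is a finite morphism. The bundle $L=\psi^{\ast}\mathcal{O}(1)$ satisfies $(L^2)=8$, and $\psi$ embeds every fiber of $q$ as a plane cubic.
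\end{enumerate}
A \emph{block} is a preblock of type (1), or a preblock of type (2) such that $\psi$ is birational onto its image.
\end{dfn}

Blocks of type (2) are the projections to $\PP^3$ of the surfaces considered in \cite{Hu} and \cite{L}. We include a short construction, since we need them over a prescribed curve. We write $C_e\coloneqq q^{-1}(e)$.

\begin{lem}\label{lem_exist}
There is a block of type (2) over every elliptic curve $E$.
\end{lem}

\begin{proof}
Take a connected cover $\Theta\rightarrow E$ of degree 3 with exactly two ramification points, both simple. Then $\Theta$ has genus 2. We embed it in its Jacobian $B$ so that the cover is the restriction of a homomorphism $q:B\rightarrow E$. The cover is ramified and has prime degree, so $C\coloneqq\ker q$ is connected. For $L\coloneqq\mathcal{O}(\Theta+C)$, we have
\begin{align*}
(L^2)=8,\qquad(L\cdot C)=3,\qquad(L\cdot\Theta)=5,\qquad h^0(L)=4.
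\end{align*}
For any $e\in E$, we have $L(-C_e)\cong\mathcal{O}(\Theta_e)$ for a translate $\Theta_e$ of $\Theta$. Since $H^1(\mathcal{O}(\Theta_e))=0$, the restriction $H^0(L)\rightarrow H^0(L|_{C_e})$ is surjective. Hence $|L|$ defines a finite morphism $\psi:B\rightarrow\PP^3$ which embeds every $C_e$ as a plane cubic. The preimage of its plane is $C_e\cup\Theta_e$.

Suppose that $\psi$ is not birational onto its image. Then for general $e$, a general point of $\psi(C_e)$ has a preimage outside $C_e$. Hence the irreducible curve $\Theta_e$ maps onto $\psi(C_e)$. This is impossible, since 3 does not divide 5.
\end{proof}

For a preblock, let $R\subset E\times E$ be the set of $(e,e')$ such that $\psi(q^{-1}(e))$ meets $\psi(q^{-1}(e'))$. It is closed and contains the diagonal.

\begin{lem}\label{lem_double}
\begin{enumerate}
\item For a block, there is a finite set $S\subset E$ with the following properties. If $\psi(x)=\psi(y)$ and $x\neq y$, then $q(x)+q(y)\in S$. If $d\psi_x$ is not injective, then $2q(x)\in S$. Moreover, $R$ contains $\{(e,e')\mid e+e'=s\}$ for some $s\in E$.
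\item For a preblock which is not a block, we have $R=E\times E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For type (1), the covering involution of $\psi$ has the form $e\mapsto s-e$, and we take $S=\{s\}$.

For type (2), let $D$ be the double point scheme of $\psi$ in the blow-up of $B\times B$ along the diagonal \cite[Section~9.3]{F}. Its points are the pairs $x\neq y$ with $\psi(x)=\psi(y)$ and the tangent directions killed by $d\psi$. It is locally defined by three equations. The map $\psi$ is finite and birational onto its image, and $d\psi$ has rank at least one everywhere. Hence $D$ has pure dimension one. By the residual intersection formula, the pushforward of $[D]$ to $B\times B$ is
\begin{align*}
P_3(\ell_1,\ell_2)-\Delta_{\ast}c_1(\psi^{\ast}T_{\PP^3})=\ell_1^2\ell_2+\ell_1\ell_2^2-4\Delta_{\ast}c_1(L),
\end{align*}
where $\ell_1,\ell_2$ are the two pullbacks of $c_1(L)$.

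A fiber of the map $(x,y)\mapsto q(x)+q(y)$ has class $4[C]$ on the diagonal. So its degree on $D$ is $24+24-4\cdot4\cdot3=0$. Hence this map contracts every component of $D$, and we let $S$ be the image of $D$. A fiber of $(x,y)\mapsto q(x)$ has degree $24-4\cdot3>0$ on $D$. So some component of $D$ maps onto a curve $\{e+e'=s\}$, which is therefore contained in $R$.

(2) The set $\{(x,y)\mid\psi(x)=\psi(y)\}$ has a two-dimensional component $W$ other than the diagonal. At a general point of $W$ we have $q(x)\neq q(y)$, since $\psi$ embeds the fibers of $q$. If $R\neq E\times E$, then the fibers of $W\rightarrow R$ are infinite. Hence $\psi(C_e)=\psi(C_{e'})$ for some $e\neq e'$. This curve lies in a plane, so $L(-C_e-C_{e'})$ is effective. Its self-intersection is $8-12<0$, which is impossible on an abelian surface.
\end{proof}

\subsection{Admissible subvarieties}

Let $E_1,\ldots,E_{2h}$ be elliptic curves. For $J\subset\{1,\ldots,2h\}$, we write $E_J\coloneqq\prod_{j\in J}E_j$.

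\begin{dfn}
Let $G\subset E_1\times\cdots\times E_{2h}$ be an abelian subvariety of dimension $h$. We call $J$ a \emph{basis} if the projection $G\rightarrow E_J$ is an isogeny. We say that $G$ is \emph{admissible} if for any basis $J$, both $G\rightarrow E_J$ and $G\rightarrow E_{J^c}$ are isomorphisms.
\end{dfn}

We call a subvariety of a product \emph{indecomposable} if it is not a product of two subvarieties with respect to a partition of the factors into two nonempty sets. If an admissible $G$ is such a product, then its bases are the unions of bases of the two parts. So both parts are admissible.

Suppose that all $E_j$ are equal to $E$, and that $G$ is the graph of an $h\times h$ matrix $F$ over $\End(E)\subset\bb{C}$. The subsets of $h$ indices correspond to the minors of $F$, including the empty minor 1. The degree of a projection is the squared absolute value of the corresponding minor. Hence $G$ is admissible if and only if the following conditions hold:
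\begin{itemize}
\item every minor of $F$ is zero or a unit of $\End(E)$,
\item a minor of $F$ vanishes if and only if the complementary minor vanishes.
\end{itemize}
In this case we also call $F$ admissible. We set $\zeta\coloneqq e^{\pi\sqrt{-1}/3}$ and $E_{\zeta}\coloneqq\bb{C}/\bb{Z}[\zeta]$. Admissible matrices over $\bb{Z}[\zeta]$ represent the identically self-dual members of Whittle's class of sixth-root-of-unity matroids \cite{W}.

\begin{prop}\label{prop_admissible}
Let $G$ be admissible and indecomposable. Then all $E_j$ can be identified with one curve $E$, and after reordering the indices, $G$ is the graph of an admissible matrix. If $h=1$, we may take $G$ to be the diagonal. If $h\geq2$, then $E\cong E_{\zeta}$.
\end{prop}

\begin{proof}
Choose a basis $J$. Then $G$ is the graph of an isomorphism $F=(f_{ji}):E_J\rightarrow E_{J^c}$. If $f_{ji}\neq0$, then $(J\setminus\{i\})\cup\{j\}$ is a basis, and hence $f_{ji}$ is an isomorphism. Consider the bipartite graph whose edges are the nonzero entries of $F$. It is connected, since $G$ is indecomposable. We identify all $E_j$ with one curve $E$ so that the entries on a spanning tree are equal to 1. It remains to show that $E\not\cong E_{\zeta}$ implies $h=1$.

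We use the standard argument for the uniqueness of totally unimodular signings, which goes back to Camion (see \cite{O}). Starting from the tree, add the other edges one at a time. At each step, choose an edge whose ends are closest in the graph built so far. Together with a shortest path, it forms a cycle which has no chord in the whole graph. By induction, the other entries on this cycle are $\pm1$. So the corresponding minor is $\pm1\pm u$, where $u$ is the new entry and the signs are known. If this minor were a unit, then $u$ would have order 3 or 6, and $E\cong E_{\zeta}$. Hence it is zero. Thus all entries of $F$ lie in $\{0,\pm1\}$, and they are determined by the graph and the tree.

By Jacobi's formula, the minors of ${}^tF^{-1}$ are, up to sign, the complementary minors of $F$. So ${}^tF^{-1}$ is admissible and has the same graph. By the above uniqueness, we obtain ${}^tF^{-1}=D_1FD_2$ for diagonal matrices $D_1,D_2$ with entries $\pm1$, i.e., ${}^tFD_1F=D_2$. Hence the graph of $F$ in $\bb{R}^{2h}$ is isotropic for a quadratic form $\sum_j\pm w_j^2$. This form must have signature $(h,h)$, and the indices with a positive sign form a basis. With respect to this basis, $G$ is the graph of an orthogonal matrix with integer entries. Such a matrix is a signed permutation matrix. Since $G$ is indecomposable, we obtain $h=1$.
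\end{proof}

\begin{prop}\label{prop_chain}
For any $h\geq1$, there is an indecomposable admissible subvariety of $E_{\zeta}^{2h}$.
\end{prop}

\begin{proof}
For $h=1$, take the diagonal. Given an indecomposable admissible $G\subset E_{\zeta}^{2h-1}\times E_{\zeta}$, we set
\begin{align*}
G^+\coloneqq\{(w,\,v,\,e+v,\,e+\zeta v)\mid(w,e)\in G,\ v\in E_{\zeta}\}\subset E_{\zeta}^{2h-1}\times E_{\zeta}^3.
\end{align*}
Since $\zeta-1$ is a unit, any two of the four forms $e$, $v$, $e+v$, $e+\zeta v$ give an automorphism of $E_{\zeta}^2$. Hence the bases of $G^+$ are of two kinds:
\begin{itemize}
\item a basis of $G$ avoiding $2h$, together with one of the three new indices,
\item a basis of $G$ containing $2h$, with $2h$ replaced by two of the new indices.
\end{itemize}
All these projections are isomorphisms, and taking complements exchanges the two kinds. So $G^+$ is admissible.

The three new coordinates are linearly dependent but pairwise independent. So they lie in the same part of any decomposition of $G^+$. Since $e$ is the difference of two of them, such a decomposition would induce one of $G$. Hence $G^+$ is indecomposable.
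\end{proof}

In matroid terms, this step is a 2-sum with $U_{2,4}$. The kernels of the four forms give the configuration of elliptic curves in $E_{\zeta}^2$ used by Hirzebruch \cite{Hi}.

\subsection{Joining the blocks}

Let $(B_j,q_j,\psi_j)$ be a block over $E_j$ with target $\PP^{n_j}$, for $j=1,\ldots,2h$. We write $q=\prod_jq_j$ and $\psi=\prod_j\psi_j$. For an admissible $G$ and $c\in\prod_jE_j$, we set
\begin{align*}
A(G,c)\coloneqq q^{-1}(G+c)\subset\prod_jB_j.
\end{align*}
This is a translate of an abelian subvariety. Its dimension is $h+\sum_j\frac{n_j-1}{2}=\frac{1}{2}\sum_jn_j$.

\begin{prop}\label{prop_embed}
For $c$ in a dense Zariski open subset, $\psi:A(G,c)\rightarrow\prod_j\PP^{n_j}$ is a closed embedding. If $G$ is indecomposable, then so is the image.
\end{prop}

\begin{proof}
Let $S_j\subset E_j$ be the finite sets of Lemma~\ref{lem_double}. For each $J$ such that $G\rightarrow E_J$ is not surjective, we require that the image of $G+2c$ in $E_J$ be disjoint from $\prod_{j\in J}S_j$. These conditions define a dense open set of $c$.

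Let $x,y\in A(G,c)$ satisfy $\psi(x)=\psi(y)$, and set $J\coloneqq\{j\mid x_j\neq y_j\}$. The point $q(x)+q(y)\in G+2c$ has its $j$-th coordinate in $S_j$ for all $j\in J$. Hence $G\rightarrow E_J$ is surjective, so $J$ is contained in a basis. By admissibility, $G\rightarrow E_{J^c}$ is injective. It kills $q(x)-q(y)\in G$, so $q(x)=q(y)$. Since each $\psi_j$ embeds the fibers of $q_j$, we obtain $x=y$.

Similarly, let $v$ be a tangent vector at $x$ killed by $d\psi$, and set $J\coloneqq\{j\mid v_j\neq0\}$. The same argument applied to $2q(x)\in G+2c$ gives $dq(v)=0$, and hence $v=0$.

If the image decomposes along $J\sqcup J^c$, then the dimensions of its two projections add up to its dimension. Since the $\psi_j$ are finite, the same holds for $A(G,c)$, and hence for $G$. So $G$ is the product of its two projections.
\end{proof}

For example, let $\wp$ be the Weierstrass function of $\bb{Z}[\zeta]$. For general $c_1,\ldots,c_4$, the map
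\begin{align*}
(e,v)\mapsto\bigl(\wp(e+c_1),\,\wp(v+c_2),\,\wp(e+v+c_3),\,\wp(e+\zeta v+c_4)\bigr)
\end{align*}
embeds $E_{\zeta}^2$ in $(\PP^1)^4$ as an indecomposable surface.

\section{Classification of abelian varieties of half dimension}

\subsection{Main result}

We now show that the examples of section 3, together with the two in Van de Ven's theorem, exhaust all possibilities.

\begin{thm}\label{Main_Thm}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_m}$ have dimension $2g$, and let $A\subset X$ be a closed subvariety isomorphic to an abelian variety of dimension $g$. Then, after regrouping the factors of $X$, the variety $A$ is a product of subvarieties of the following kinds:
\begin{enumerate}
\item a smooth cubic curve in $\PP^2$,
\item an abelian surface of degree 10 in $\PP^4$,
\item $\psi(A(G,c))$ in $\PP^1\times\PP^1$, $\PP^1\times\PP^3$, or $\PP^3\times\PP^3$, for two blocks over one elliptic curve $E$ and the diagonal $G\subset E\times E$,
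\item $\psi(A(G,c))$ for $2h\geq4$ blocks over $E_{\zeta}$, where $G$ is indecomposable and is the graph of an admissible matrix over $\bb{Z}[\zeta]$.
\end{enumerate}
In (3) and (4), $\psi$ is an embedding on $A(G,c)$. Conversely, any choice of blocks and of $G$ as in (3) or (4) gives an abelian variety of half dimension for general $c$.
\end{thm}

\begin{cor}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_m}$ have dimension $2g$.
\begin{enumerate}
\item $X$ contains an abelian variety of dimension $g$ if and only if $n_j\leq4$ for all $j$.
\item $X$ contains an indecomposable one if and only if $X=\PP^2$, $X=\PP^4$, or $n_j\in\{1,3\}$ for all $j$.
\item Every abelian variety of dimension $g$ in $(\PP^2)^g$ is a product of $g$ plane cubics.
\end{enumerate}
\end{cor}

\begin{proof}
The third statement and the necessity in the first two follow from Theorem~\ref{Main_Thm}. For existence, note that the number of odd $n_j$ is even. We use Lemma~\ref{lem_exist} and Propositions~\ref{prop_chain} and~\ref{prop_embed} for these factors. For the even factors, we use plane cubics and the surfaces of \cite{HM}.
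\end{proof}

The converse part of Theorem~\ref{Main_Thm} is Proposition~\ref{prop_embed}. We prove the direct part in the next three subsections, using the notation of section 2.

\subsection{Solving the identity for one factor}

\begin{prop}\label{prop_degree}
For any $i\in I$, we have
\begin{align*}
(L_i^{r_i})=\frac{n_i+1}{r_i+1}\binom{2r_i}{r_i}.
\end{align*}
\end{prop}

\begin{proof}
We drop the index $i$ from $n_i,r_i,k_i,L_i,\xi_i,\eta_i$, and set $\lambda\coloneqq r-k$. By (\ref{eq_nrk}), we have $n=2k+\lambda$. We define
\begin{align*}
\mu_p\coloneqq\sum_{a_i=p}\beta(a)d(a)=\sum_{a_i=p}d(a)d(\mathbf{n}-a),
\end{align*}
where the second equality is Corollary~\ref{cor_multidegree}. We have $\mu_p=0$ for $p>r$. The symmetry $a\mapsto\mathbf{n}-a$ gives $\mu_k=\mu_r$. Lemma~\ref{lem_order}, for an order starting with $i$, gives $\mu_r>0$.

Let $C\coloneqq\pi_i(C_i)\cong C_i$, $B'\coloneqq B_i/C$, and $A'\coloneqq A/C_i$. After a unitary change of the basis $dz_i$, we may assume that its first $\lambda$ members come from $B'$. We write $H=H'+H''$, where $H'$ is the sum over the first $\lambda$ indices and $H''$ is the sum over the last $k$. We set
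\begin{align*}
\delta\coloneqq(L^k\cdot C),\qquad v\coloneqq\frac{1}{\lambda!}\int_{B'}H'(dz_i,dz_i)^{\lambda}.
\end{align*}
Then we have
\begin{align}\label{eq_Lr}
(L^r)=\binom{r}{k}\lambda!\,v\delta=\frac{r!}{k!}\,v\delta.
\end{align}
The form $Z\coloneqq\prod_{j\neq i}P_{n_j}(H(\xi_j,\xi_j),H(\eta_j,\eta_j))$ comes from $A'\times A'$. We define forms $w_p$ on $A'\times A'$ and numbers $N_p$ by
\begin{align*}
\bigwedge_{\nu=1}^{\lambda}(s\xi_{\nu}+t\eta_{\nu})=\sum_{p=0}^{\lambda}s^pt^{\lambda-p}w_p,\qquad N_p\coloneqq\kappa\int_{A'\times A'}Z\wedge w_p\wedge\overline{w_p}.
\end{align*}
Here $\kappa$ is the constant such that
\begin{align}\label{eq_top}
H'(\alpha,\alpha')^{\lambda}=\lambda!\,\kappa\,(\alpha_1\wedge\cdots\wedge\alpha_{\lambda})\wedge\overline{(\alpha'_1\wedge\cdots\wedge\alpha'_{\lambda})}
\end{align}
for all $\alpha,\alpha'$. Each term of $Z$ has equally many holomorphic and antiholomorphic factors from the first copy of $A'$. Hence we have
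\begin{align}\label{eq_orth}
\int_{A'\times A'}Z\wedge w_{p'}\wedge\overline{w_p}=0\qquad\mbox{if }p'\neq p.
\end{align}
We will compute $\sum_pN_p$ in two ways.

First we use (\ref{eq_bilinear}) with $(s_i,t_i)=(s,t)$ and $s_j=t_j=0$ for $j\neq i$. Write $\tau=s\xi+t\eta$. Only the terms of degree exactly $k$ in both $H''(\xi+\tau,\xi)$ and $H''(\eta+\tau,\eta)$ contribute, since all other factors come from $A'\times A'$. By $(\xi_{\nu}+\tau_{\nu})\wedge(\eta_{\nu}+\tau_{\nu})=(1+s+t)\,\xi_{\nu}\wedge\eta_{\nu}$, we have
\begin{align*}
H''(\xi+\tau,\xi)^kH''(\eta+\tau,\eta)^k=(1+s+t)^kH''(\xi,\xi)^kH''(\eta,\eta)^k.
\end{align*}
After integration along $C_i\times C_i$, the left hand side of (\ref{eq_bilinear}) becomes
\begin{align*}
\delta^2(1+s+t)^k\sum_{p=0}^{\lambda}\binom{k+p}{k}\binom{r-p}{k}\int_{A'\times A'}Z\,H'(\xi+\tau,\xi)^pH'(\eta+\tau,\eta)^{\lambda-p}.
\end{align*}
The right hand side is $\sum_{p\leq r}\mu_p(1+s+t)^p$. We take the homogeneous parts of degree $r$ in $(s,t)$ and divide by $(s+t)^k$. This gives
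\begin{align*}
\delta^2\sum_{p=0}^{\lambda}\binom{k+p}{k}\binom{r-p}{k}\int_{A'\times A'}Z\,H'(\tau,\xi)^pH'(\tau,\eta)^{\lambda-p}=\mu_r(s+t)^{\lambda}.
\end{align*}
Now apply (\ref{eq_top}) to $\alpha=\tau$ and $\alpha'=s'\xi+t'\eta$ with $s',t'\in\bb{R}$. Comparing coefficients in $s',t'$, we obtain
\begin{align*}
H'(\tau,\xi)^pH'(\tau,\eta)^{\lambda-p}=p!\,(\lambda-p)!\,\kappa\sum_{p'}s^{p'}t^{\lambda-p'}w_{p'}\wedge\overline{w_p}.
\end{align*}
By (\ref{eq_orth}), the $p$-th integral above is therefore $p!\,(\lambda-p)!\,N_ps^pt^{\lambda-p}$. Since $(k+p)+(r-p)=n$, the coefficient of $s^pt^{\lambda-p}$ gives
\begin{align*}
N_p=\frac{k!^2\mu_r}{n!\,\delta^2}\binom{\lambda}{p}\binom{n}{k+p}.
\end{align*}
By Vandermonde's identity and $n+\lambda=2r$, we obtain
\begin{align}\label{eq_sum1}
\sum_pN_p=\frac{k!^2\mu_r}{n!\,\delta^2}\binom{2r}{r}.
\end{align}

Next we consider the induced map $A'\rightarrow B'\times X'$, where $X'\coloneqq\prod_{j\neq i}\PP^{n_j}$. Two points of $A'$ with the same image in $B'$ lift to two points of $A$ with the same image in $B_i$. Likewise, a tangent vector of $A'$ killed in $B'$ lifts to a tangent vector of $A$ killed in $B_i$. Since $\varphi$ is a closed embedding, so is this map. Its target has dimension $\lambda+2g-n=2\dim A'$. So the self-intersection formula gives
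\begin{align*}
\int_{A'\times A'}Z\wedge[\Delta_{B'}]=\int_{A'}c_{g-k}(T_{X'}).
\end{align*}
We have $[\Delta_{B'}]=H'(\xi-\eta,\xi-\eta)^{\lambda}/(\lambda!\,v)$. By (\ref{eq_top}) and (\ref{eq_orth}), the left hand side is $v^{-1}\sum_pN_p$. If $a_i=k$, then $d(a)=\delta\int_{A'}\prod_{j\neq i}x_j^{a_j}$. Hence the right hand side is $\mu_k/\bigl(\delta\binom{n+1}{k}\bigr)$, and we obtain
\begin{align}\label{eq_sum2}
\sum_pN_p=\frac{v\,\mu_k}{\delta\binom{n+1}{k}}.
\end{align}

Since $\mu_k=\mu_r>0$, the equations (\ref{eq_sum1}) and (\ref{eq_sum2}) give
\begin{align*}
v\delta=\frac{k!^2}{n!}\binom{n+1}{k}\binom{2r}{r}=\frac{(n+1)\,k!}{(r+1)!}\binom{2r}{r}.
\end{align*}
The statement follows from (\ref{eq_Lr}).
\end{proof}

\begin{cor}\label{cor_types}
For any $j$, the triple $\bigl(n_j,r_j,(L_j^{r_j})\bigr)$ is one of
\begin{align*}
(1,1,2),\quad(2,1,3),\quad(2,2,6),\quad(3,2,8),\quad(4,2,10).
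\end{align*}
\end{cor}

\begin{proof}
By (\ref{eq_RR}) and Proposition~\ref{prop_degree}, we have $\binom{2r_j}{r_j}\geq(r_j+1)!$. This fails for $r_j=3$, where it reads $20\geq24$. It also fails for larger $r_j$, since $\binom{2r+2}{r+1}<4\binom{2r}{r}$. Hence $r_j\leq2$, and the list follows from $r_j\leq n_j\leq2r_j$.
\end{proof}

\subsection{Comparing opposite orders}

\begin{lem}\label{lem_connected}
The triple $(2,2,6)$ does not occur. If $n_j=3$, then $(L_j\cdot\pi_j(C_j))=3$. For any $J\subset I$, the group $\bigcap_{j\in J}K_j$ is connected.
\end{lem}

\begin{proof}
Fix a total order on $I$, and let $a_j,Y_j,u_j$ be as in Lemma~\ref{lem_order}. Let $b_j=n_j-a_j$, $Y'_j$, and $u'_j$ be the same data for the opposite order. We compute $d(a)d(b)$ by Lemma~\ref{lem_order} and by Corollary~\ref{cor_multidegree}. This gives
\begin{align}\label{eq_orders}
\prod_ju_ju'_jQ_j=\prod_jQ'_j,
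\end{align}
where
\begin{align*}
Q_j\coloneqq(L_j^{a_j}\cdot Y_j)(L_j^{b_j}\cdot Y'_j),\qquad Q'_j\coloneqq\binom{n_j+1}{a_j}\binom{n_j+1}{b_j}.
\end{align*}
Both $Y_j$ and $Y'_j$ contain $\pi_j(C_j)$. So by Corollary~\ref{cor_types}, the possible values are as follows:
\begin{align*}
\begin{array}{c|c|c|c}
(n_j,r_j)&\{a_j,b_j\}&Q_j&Q'_j\\\hline
(1,1)&\{0,1\}&2&2\\
(2,1)&\{1,1\}&9&9\\
(2,2)&\{0,2\}&6&3\\
(2,2)&\{1,1\}&\mbox{a positive integer}&9\\
(3,2)&\{1,2\}&8\,(L_j\cdot\pi_j(C_j))&24\\
(4,2)&\{2,2\}&100&100
\end{array}
\end{align*}
In each row, the 2-adic valuation of $Q_j$ is at least that of $Q'_j$. In the third row it is strictly larger. By (\ref{eq_orders}), the third row never occurs. But a factor with $(n_j,r_j)=(2,2)$ would give this row for any order starting with $j$. So there is no such factor.

If $n_j=3$, then $\psi_j$ embeds the elliptic curve $\pi_j(C_j)$, so its degree is at least 3. Thus $Q_j\geq Q'_j$ for all $j$. By (\ref{eq_orders}), we obtain $Q_j=Q'_j$ and $u_j=1$ for all $j$ and all orders. The first equality gives the degree 3. The second one, for an order having $J$ as an initial segment, gives the connectedness by induction.
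\end{proof}

\subsection{Recovering the blocks}

Suppose that $n_i$ is even. Then $k_i=r_i$, so $\pi_i:C_i\rightarrow B_i$ is an isomorphism and $A=C_i\times K_i$. The map $\varphi_i$ depends only on the first component, and the other $\varphi_j$ depend only on the second. Hence $A$ is the product of a variety of kind (1) or (2) and an abelian variety of half dimension in $\prod_{j\neq i}\PP^{n_j}$.

By induction, we may assume that $n_j=2k_j+1\in\{1,3\}$ for all $j$. Let $E_j\coloneqq B_j/\pi_j(C_j)$, with quotient map $q_j$. By Corollary~\ref{cor_types} and Lemma~\ref{lem_connected}, $(B_j,q_j,\psi_j)$ is a preblock over the elliptic curve $E_j$. Let $G$ be the image of $A$ in $\prod_jE_j$.

\begin{lem}
The subvariety $G$ is admissible, and $(\pi_j)_j$ identifies $A$ with $q^{-1}(G)$. Every $(B_j,q_j,\psi_j)$ is a block.
\end{lem}

\begin{proof}
Write $k(J)=\sum_{j\in J}k_j$. The map $\pi_j$ is injective on $C_j$ and kills $C_l$ for $l\neq j$. So by Lemma~\ref{lem_connected}, the kernel of $A\rightarrow E_J$ is the direct sum $K_J\oplus\bigoplus_{j\in J}C_j$. It follows that $G\rightarrow E_J$ has connected kernel, and that its image $G_J$ has dimension $\rho(J)-k(J)$. In particular, $h\coloneqq\dim G=g-k(I)=m/2$. By (\ref{eq_rank}), we obtain
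\begin{align*}
\dim G_J-\dim G_{J^c}=|J|-h.
\end{align*}
Hence the complement of a basis is a basis. An isogeny with connected kernel is an isomorphism, so $G$ is admissible.

The map $(\pi_j)_j$ is a closed embedding, since $\varphi$ factors through it. Its image lies in $q^{-1}(G)$, which is an abelian variety of dimension $h+k(I)=g$. Hence the image is equal to $q^{-1}(G)$.

Finally, suppose that the $i$-th preblock is not a block. Let $R_j\subset E_j\times E_j$ be the sets of Lemma~\ref{lem_double}. Then $R_i=E_i\times E_i$, and each $R_j$ contains the diagonal and a curve $\{e+e'=s_j\}$. Since the complement of a basis is a basis, there is a basis $J$ with $i\notin J$. Choose $\sigma\in G$ with $\sigma_j=s_j$ for $j\in J$. Choose a nonzero $\epsilon\in G$ with $\epsilon_j=0$ for $j\in J^c\setminus\{i\}$. As $G$ is divisible, there are $e,e'\in G$ with $e+e'=\sigma$ and $e'-e=\epsilon$. Then $(e_j,e'_j)\in R_j$ for every $j$. So there are $x,y\in q^{-1}(G)=A$ with $q(x)=e$, $q(y)=e'$, and $\varphi(x)=\varphi(y)$. Since $e\neq e'$, this contradicts the injectivity of $\varphi$.
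\end{proof}

Thus $A=\psi(A(G,0))$. We decompose $G$ into indecomposable admissible subvarieties. This decomposes $A$, and by Proposition~\ref{prop_admissible}, each piece is of kind (3) or (4). Theorem~\ref{Main_Thm} is proved.

\subsection{Speculations}

We close with two questions. The entries of an admissible matrix over $\bb{Z}[\zeta]$ are zero or sixth roots of unity. So for each $h$, the subvarieties $G$ in Theorem~\ref{Main_Thm}~(4) can be listed by a finite computation. We have not found a closed form for this list. All indecomposable examples known to us are obtained from the diagonal by repeating the step in Proposition~\ref{prop_chain}, up to permutations and automorphisms of the factors at each step. We do not know whether there are others.

The proof of Proposition~\ref{prop_bilinear} uses holomorphic forms, and hence characteristic zero. In positive characteristic, a supersingular elliptic curve has a quaternion order as its endomorphism ring. In characteristics 2 and 3, this order has more than six units. It would be interesting to know whether these units lead to further abelian varieties of half dimension.

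\end{document}
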